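\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\proj}{{\bf P}}
\newcommand{\rational}{{\bf Q}}
\newcommand{\complex}{{\bf C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1:} }

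\begin{document}

\title{Stable Pairs and Log Flips: The Sharp Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Fix a smooth complex projective curve $C$ of genus $g\ge 2$ and an effective divisor $D$ of degree $d\ge 5$. The series $|K_C+D|$ embeds $C$ in $\proj^{N-1}$, where $N=d+g-1$. We write $X$ for the blow-up of $\proj^{N-1}$ along $C$, and $H,E$ for the hyperplane and exceptional classes. The moduli spaces of stable pairs of Thaddeus \cite{T} form a chain
\begin{equation}\label{chain}
X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_w\longrightarrow M_C(2,D),
\qquad w=\left[\tfrac{d-1}2\right],
\end{equation}
which ends with a morphism to the moduli space of semistable rank two bundles of determinant $\cO_C(D)$.

Call an effective $\rational$-divisor $\Delta$ on $X$ a {\bf common boundary} if $(X,\Delta)$ is log canonical and every birational map in (\ref{chain}) is a flip for the strict transform of $K_X+\Delta$. The chain is then a single run of the log minimal model program. The following is the main result of \cite{B2}.

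\begin{theorem}[Bertram]\label{old}
Each map $X_{k-1}\dashrightarrow X_k$ is a log flip for some log canonical divisor, which may depend on $k$. If $d\ge 2g-1$, then there is a common boundary.
\end{theorem}

The final remark of \cite{B2} suggests that no common boundary exists when $d\le 2g-2$, and we know of no later improvement of the bound. We will show that the correct bound is $d\ge 2g-5$. Recall that $X$ is of {\bf Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Such a variety is a Mori dream space \cite{BCHM}.

\begin{theorem}\label{yes}
In each of the following cases, $X$ has a klt common boundary and is of Fano type.

{\rm (a)} $d\ge 2g-2$, with $C$ and $D$ arbitrary.

{\rm (b)} $d=2g-3$, with $C$ arbitrary and $D$ nonspecial.

{\rm (c)} $d=2g-4$ or $2g-5$, with $C$ any Petri curve and $D$ general.
\end{theorem}

In the next statement, $(C,D)$ is {\bf very general} if it avoids countably many proper closed subsets of the moduli space of $d$-pointed curves.

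\begin{theorem}\label{no}
There are absolute constants $g_0$ and $d_0$ such that the following hold for very general $(C,D)$ with $d\le 2g-6$.

{\rm (a)} If $g\ge g_0$, then $-K_X$ is not pseudoeffective.

{\rm (b)} If $d\ge d_0$, then $X$ has no common boundary.
\end{theorem}

Taking $d_0\ge 2g_0$, we obtain a complete answer for very general curves of every genus once the degree exceeds an absolute constant.

\begin{corollary}\label{sharp}
For very general $(C,D)$ with $d\ge d_0$, the following are equivalent:

{\rm (i)} $X$ has a common boundary.

{\rm (ii)} $X$ is of Fano type.

{\rm (iii)} $-K_X$ is pseudoeffective.

{\rm (iv)} $d\ge 2g-5$.

\noindent If $g\ge g_0$, then {\rm (ii)}, {\rm (iii)} and {\rm (iv)} are equivalent for all $d\ge5$.
\end{corollary}

Here is where the number $2g-5$ comes from. Put
$$L_t=tH-(t-1)E\qquad\mbox{and}\qquad n=2g-1-d.$$
Then
\begin{equation}\label{canon}
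-K_X=3L_{N/3},\qquad \frac N3=\frac d2+\frac{n-1}6 .
\end{equation}
The nef cones of the $X_k$ cover the classes $L_t$ with $1\le t\le d/2$. The proof of Theorem~\ref{yes} continues the chain as far as $t=(d+1)/2$. The proof of Theorem~\ref{no} shows that, for fixed $n$ and large $g$, there are no effective classes much beyond this value. By (\ref{canon}), the inequality $N/3\le (d+1)/2$ says exactly that $n\le4$.

In \S2 we set up the stack of all pairs. In \S3 we continue the chain by Serre duality, which turns a general pair into a rank two bundle with $n$ sections. The moduli spaces of these coherent systems on Petri curves were studied in \cite{BGMN}. What we need is that they have canonical singularities when $n\le 4$. We prove this with Musta\c t\u a's jet criterion \cite{M}, which Zhu \cite{Z} applied to Brill--Noether loci of line bundles. In \S4 we bound the effective cone of $X$. To do so we cover $X$ by blow-ups of projective space along general linear subspaces of codimension two, and then degenerate the curve.

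\head{Connections and Problems}
Bertram also asks in \cite{B2} for the effective cone of $X$ when $d<2g-2$. Proposition~\ref{petribound} and Theorem~\ref{cone} give upper bounds for it, and the first of these is asymptotically exact for fixed even $n$. In another direction, Vermeire \cite{V} constructs the first flips of (\ref{chain}) from the equations of secant varieties.

Two matters are left open. First, we do not know whether the hypotheses on $C$ and $D$ in Theorem~\ref{yes}(b),(c) can be removed. Second, our constants $g_0$ and $d_0$ are effective but very large. Some lower bound on $d$ is needed in Theorem~\ref{no}(b), because for $d\le6$ the chain has only one flip.

\head{Question}
Can one take $d_0=7$ when $g$ is large?

\section{Pairs and Their Duals.}

A {\bf pair} $(\cE,s)$ is a rank two bundle of degree $d$ on $C$ together with a nonzero section. The Serre dual bundle $\cE^\dagger=K_C\otimes\cE^*$ satisfies
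$$\deg\cE^\dagger=2g-3+n,\qquad h^0(\cE^\dagger)=h^0(\cE)+n-1 .$$
If $Z$ is the zero divisor of $s$, then there is an extension
\begin{equation}\label{ext}
0\to\cO_C(Z)\to\cE\to\cO_C(D-Z)\to0,\qquad \cO_C(D)=\det\cE .
\end{equation}
We use the following results of Thaddeus (\cite{T}, \S\S3 and 5; see also \cite{B2}, \S2).

\medskip

(T1) Each $X_k$ is a smooth projective fine moduli space of pairs, isomorphic to $X$ off codimension two. The points of $X$ are the nonsplit extensions (\ref{ext}) with $\deg Z\le1$, except for those with $Z=0$ that lie on $C\subset\proj^{N-1}$. The divisor $E$ is the locus where $\deg Z=1$.

(T2) The classes $L_k$ and $L_{\min(k+1,d/2)}$ are semiample on $X_k$ and span its nef cone. The class $L_k$ defines both contractions of the flip $X_{k-1}\dashrightarrow X_k$.

(T3) The bundles parametrized by $X_w$ are semistable, and $L_{d/2}$ is a positive multiple of the pull-back of an ample class from $M_C(2,D)$.

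\medskip

By (T2), $L_t$ is negative on the $k$-th flipping curves and positive on the flipped curves exactly when $t>k$. Since $aH-bE=(a-b)L_k+(a-k(a-b))(H-E)$, we obtain:
\begin{equation}\label{flip}
X_{k-1}\dashrightarrow X_k\mbox{ is a flip for }aH-bE\iff a>k(a-b).
\end{equation}
Flips do not decrease discrepancies (\cite{KM}, Lemma 3.38). So a common boundary remains log canonical on every $X_k$, and a klt one remains klt.

\begin{lemma}\label{criterion}
Let $X'$ be a projective variety with canonical singularities, isomorphic to $X$ off codimension two. If $-K_{X'}$ is semiample, then $X$ has a klt common boundary. If $-K_{X'}$ is also big, then $X$ is of Fano type.
\end{lemma}

\begin{pf}
Take a general member of a free system $|-qK_{X'}|$ with $q\ge2$, and divide it by $q$. This gives a klt pair with trivial log canonical class. Its strict transform $(X,\Delta_0)$ is crepant to it, hence klt, and $K_X+\Delta_0\equiv0$. Choose an effective $F\equiv L_{d/2}$. For small rational $\epsilon>0$, the pair $(X,\Delta_0+\epsilon F)$ is klt, and it satisfies (\ref{flip}) for all $k<d/2$.

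If $\Delta_0$ is big, write $\Delta_0\equiv A+F'$ with $A$ ample and $F'$ effective. Then $\Delta=(1-\epsilon)\Delta_0+\epsilon F'$ is klt for small $\epsilon$, and $-(K_X+\Delta)\equiv\epsilon A$.
\end{pf}

Let $\cP$ be the stack of all pairs, with no stability condition, and let $\cP_D$ be its fiber over $\cO_C(D)\in\Pic^d(C)$. The universal bundle defines two classes
$$\lambda=-c_1\big(\det R\Gamma(C,\cE)\big),\qquad \zeta=c_1(\cE|_{\{p\}\times\cP_D})\quad (p\in C).$$

\begin{lemma}\label{stack}
The map $\cP\to\Pic^d(C)$ is smooth. The stack $\cP_D$ is irreducible of dimension $N-1$, and $X$ is an open substack whose complement has codimension at least two. On $X$,
\begin{equation}\label{classes}
L_t=\lambda-\tfrac12(2t-d+n-1)\,\zeta .
\end{equation}
\end{lemma}

\begin{pf}
The obstruction space for pairs with fixed determinant is dual to the kernel of
$$H^0(\cE^\dagger)\to H^0(K_C\otimes\End\cE)/H^0(K_C),\qquad v\mapsto s\otimes v.$$
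This kernel is zero, because an endomorphism of rank one is not a scalar. So $\cP\to\Pic^d(C)$ is smooth, of relative dimension $\chi(\cE)+3g-4=N-1$. By (\ref{ext}), the pairs in $\cP_D$ with $\deg Z=j$ form an irreducible substack of dimension
$$j-\chi(\cO_C(2Z-D))-1=N-1-j.$$
Together with (T1), this gives the assertions about $\cP_D$ and $X$.

On a line of extensions (\ref{ext}) with $Z$ fixed, the universal bundle is an extension of $\cO_C(D-Z)\boxtimes\cO(-1)$ by $\cO_C(Z)$. So $\zeta$ has degree $-1$ on such a line, and $\lambda$ has degree $d-g+1-\deg Z$. Using a line that misses $C$ and a line in a fiber of $E\to C$, we find $\zeta=E-H$ and $\lambda=L_{d-g+1}$. This gives (\ref{classes}).
\end{pf}

We will use the following dimension count several times (compare \cite{E}). If a linear map on $\complex^k\otimes\complex^{k'}$ kills no nonzero tensor of rank at most $u$, where $u\le\min(k,k')$, then
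\begin{equation}\label{hopf}
\mbox{its rank is at least }u(k+k'-u),
\end{equation}
because this is the dimension of the cone of such tensors.

In particular, the line bundles with $h^0=i\ge1$ and $h^1=i'\ge1$ have codimension at least $i+i'-1$ in the Picard variety. Recall that $C$ is a {\bf Petri curve} if $H^0(B)\otimes H^0(K_C\otimes B^{-1})\to H^0(K_C)$ is injective for every line bundle $B$. A general curve is Petri. On a Petri curve the locus above has codimension exactly $ii'$, and it is nonempty when $ii'\le g$ (see \cite{ACGH}).

In cases (b) and (c) of Theorem~\ref{yes} we have $n=2$ and $n\in\{3,4\}$ respectively. In both cases $g>n$, since $d\ge5$, and $D$ is nonspecial, so $h^0(D)=g-n$.

\begin{lemma}\label{codim2}
In cases {\rm (b)} and {\rm (c)}, there is an open set $X^\circ\subset X$, with complement of codimension at least two, on which:

{\rm (i)} $h^0(\cE)=1$,

{\rm (ii)} $\cE$ is semistable, and

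{\rm (iii)} no line subbundle of $\cE^\dagger$ has two independent sections.
\end{lemma}

\begin{pf}
Let $j=\deg Z\le1$. A nonzero $u\in H^0(D-Z)$ lifts to $\cE$ exactly when the class of (\ref{ext}) annihilates $u\cdot H^0(K_C-Z)$. This imposes $g-j$ linear conditions, and $[u]$ moves in dimension at most $g-n-1$. So (i) fails in codimension at least $n+1-j$ within the stratum $\deg Z=j$, hence in codimension at least $n+1$ in $X$. Property (ii) follows from (T1) and (T3).

For (iii), suppose that $B'\subset\cE^\dagger$ has $h^0(B')\ge2$, and consider the dual quotient $\cE\to K_C\otimes B'^{-1}$. If $s$ mapped to zero, then $B'=\cO_C(K_C-D+Z)$, which has at most one section. So $s$ maps to a section with some divisor $A$. For fixed $A$, the pair is determined by the class of $\cE/\cO_Cs$ in $\mathrm{Ext}^1(\cO_A(A),\cO_C(D-A))$, up to scalars. Such pairs therefore depend on $\deg A-1$ parameters.

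Put $i=h^0(A)$ and $i'=h^0(B')\ge2$, so that $\deg A=g-1+i-i'$. If the class of $A$ moves in codimension $\rho$, the total number of parameters is at most
$$(g-\rho)+(i-1)+(\deg A-1)=2g-3+2i-i'-\rho .$$
In case (c) we have $\rho=ii'$, so this is at most $2g-5$. In case (b) we have $\rho\ge i+i'-1$, and $i+i'\le g+1$ by Clifford's theorem, so it is at most $3g-1-3i'\le3g-7$. In both cases it is at most $\dim X-2=3g-5-n$.
\end{pf}

\section{Log Flips.}

This section proves Theorem~\ref{yes}. The first case needs no new moduli spaces.

\begin{pf}[Proof of Theorem~\ref{yes}(a)]
Here $2\le N/3\le d/2$, so by (T2) the anticanonical class is semiample on some $X_k$. By Lemma~\ref{criterion}, it remains to see that it is big. If $d>2g-2$, then $L_{N/3}$ is a positive combination of the ample class $L_{3/2}$ and the effective class $L_{d/2}$.

If $d=2g-2$, then $N/3=d/2$, and by (T3) it suffices to show that a general pair has $\cE$ stable and $h^0(\cE)=1$. An extension with $Z=0$ that is not stable lies in the span of a divisor of degree $d/2$ (see \cite{B1}), and these spans sweep out a set of dimension at most $d-1<N-1$. Since $h^0(D)\le g$, the count in Lemma~\ref{codim2}(i) shows that $h^0(\cE)=1$ generically.
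\end{pf}

For the rest of the section we are in case (b) or (c).

\head{Coherent Systems}
Let $V\subset H^0(\cE^\dagger)$ have dimension $n$, and let $\alpha>0$. The system $(\cE^\dagger,V)$ is {\bf $\alpha$-stable} if every line subbundle $B'\subset\cE^\dagger$ satisfies
\begin{equation}\label{stable}
\deg B'+\alpha\dim\big(V\cap H^0(B')\big)<\tfrac12(\deg\cE^\dagger+\alpha n).
\end{equation}
We need the following facts (\cite{KN}; \cite{BGMN}, \S\S2 and 4). For rational $\alpha$, the $\alpha$-semistable systems have a projective coarse moduli space. Stability changes only at finitely many critical values $\alpha_1<\dots<\alpha_\ell$. Since $\gcd(2,\deg\cE^\dagger,n)=1$, semistable systems are stable for all other $\alpha$. Stable systems have only scalar endomorphisms.

Let $G_0,\dots,G_\ell$ be the moduli spaces with $\det\cE\cong\cO_C(D)$ for the successive intervals of non-critical values. Both $G_{i-1}$ and $G_i$ map to the moduli space for $\alpha_i$. The bundles on $G_0$ are semistable. On $G_\ell$, no line subbundle contains more than $n/2$ independent sections of $V$. We call $V$ {\bf admissible} if $(\cE^\dagger,V)$ is $\alpha$-stable for some $\alpha>0$.

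To study the singularities of the $G_i$, we work over a smooth stack $\cB$ of bundles $\cE$.

\medskip

$\bullet$ In case (b), $\cB$ is the stack of bundles with an isomorphism $\det\cE\cong\cO_C(D)$.

$\bullet$ In case (c), $\cB$ is the stack of bundles whose determinant lies in the following dense open set $\cD\subset\Pic^d(C)$. A class $D$ lies in $\cD$ if $K_C-D$ is not linearly equivalent to a difference $Z'-Z''$ of effective divisors with $\deg Z'+\deg Z''<g$.

\medskip

\noindent The cotangent space of $\cB$ at $\cE$ is $H^0(K_C\otimes\End\cE)$ in case (c), and its quotient by $H^0(K_C)$ in case (b). Multiplication gives the Petri map
$$\mu:H^0(\cE)\otimes H^0(\cE^\dagger)\to T^*_\cE\cB,$$
which kills no tensor of rank one.

\begin{lemma}\label{ranks}
{\rm (i)} Let $U\subset H^0(\cE)$ have dimension $k\ge1$, and let $V'\subset H^0(\cE^\dagger)$ have dimension $k+n-1$ and contain an admissible subspace. Then $\mu$ has rank at least $nk$ on $U\otimes V'$.

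{\rm (ii)} For $k\ge2$, the bundles with $h^0(\cE)=k$ that have an admissible subspace form a locus of codimension at least $nk+2$ in $\cB$.
\end{lemma}

\begin{pf}
We first record a count of extensions. Suppose that a line bundle $B$ of degree $b$ moves in a family of codimension $\rho$ in $\Pic^b(C)$. Then the bundles containing such a subbundle have codimension at least
\begin{equation}\label{sub}
g-1+2b-d+\rho
\end{equation}
in $\cB$.

\medskip

{\it Case} (b). Here $n=2$, and (i) is (\ref{hopf}) with $u=1$. For (ii), suppose first that $H^0(\cE)$ generates $\cE$ generically. A bundle with two generically independent sections is determined by their wedge in $H^0(D)$ and a subsheaf $\cE^*\subset\cO_C^2$ of colength $d$ with that determinant. These data depend on $h^0(D)+d=3g-5$ parameters, of which $2k$ are used to choose the sections. Since $\dim\cB=3g-3$, the codimension is at least $2k+2$.

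Otherwise $H^0(\cE)=H^0(B)$ for a line subbundle $B$ of degree $b\ge2$. If $B$ is special, then $\rho\ge2k-b+g-2$, and (\ref{sub}) is at least $2k+b$. If $B$ is nonspecial, then $b=k+g-1$, and (\ref{sub}) is at least $2k+g$. This proves (ii).

\medskip

{\it Case} (c). If $k=1$, then $\mu$ is injective on $U\otimes V'$. So let $k\ge2$. If the kernel of $\mu$ on $U\otimes V'$ contains no tensor of rank two, then by (\ref{hopf}) the rank is at least
$$2(2k+n-3)=nk+2+(4-n)(k-2)\ge nk+2 .$$

Suppose instead that $u_1\otimes v_1+u_2\otimes v_2$ is a kernel element of rank two. Then $u_1,u_2$ lie in a line subbundle $B\subset\cE$, the sections $v_1,v_2$ lie in a line subbundle $B'\subset\cE^\dagger$, and $u_2/u_1=-v_1/v_2$ is a nonconstant rational function. Its polar divisor $A$ has degree at least $g/2+1$, because $C$ is Petri. We can write $B=\cO_C(A+Z'')$ and $B'=\cO_C(A+Z')$ with $Z',Z''$ effective.

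The composite $B'\to\cE^\dagger\to K_C\otimes B^{-1}$ must vanish, since otherwise the Petri map of $B$ would have a kernel. Hence $B'=K_C(-D)\otimes B$, and $K_C-D\sim Z'-Z''$. By the definition of $\cD$, we have $\deg Z'\ge(g+n-1)/2$, and so
$$\deg B'\ge g+\tfrac{n+1}2>\tfrac12\deg\cE^\dagger .$$
By (\ref{stable}), an admissible subspace meets $H^0(B')$ in dimension less than $n/2$, hence in dimension at most one.

Put $U_1=U\cap H^0(B)$, $U_2=U/U_1$, $V_1=V'\cap H^0(B')$ and $V_2=V'/V_1$, with dimensions $x,y,x',y'$ in this order. Then
$$x,x'\ge2,\qquad y'\ge n-1,\qquad x+y=k,\qquad x'+y'=k+n-1 .$$
Filter $\cE\otimes\cE^\dagger$ using $B$ and $B'$. The rank of $\mu$ is at least the sum of the ranks of the four associated graded multiplication maps. Those on $U_1\otimes V_2$ and $U_2\otimes V_1$ are restrictions of the Petri maps of $B$ and $\cE/B$, so they are injective. Applying (\ref{hopf}) to the other two, we get
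$$\rk\mu|_{U\otimes V'}\ge(x+x'-1)+xy'+x'y+\begin{cases}y+y'-1&\mbox{if }y>0,\\0&\mbox{if }y=0.\end{cases}$$

Suppose that $y>0$. The first two terms sum to at least $nx+1$. The others sum to at least $4y+1$: this is clear if $x'\ge3$, and if $x'=2$ it follows from $y'=k+n-3\ge y+2$. So the rank is at least $nk+2$. If $y=0$, the rank is at least
$$nk+(x'-1)+k(y'-n+1)\ge nk+k-1 .$$
This proves (i). It also shows that the rank is at least $nk+2$, unless $k=2$ and $\cE$ has a line subbundle with two sections.

Now take $U$ and $V'$ to be the full spaces of sections. The image of $\mu$ is conormal to the locus $h^0(\cE)=k$, so (ii) follows except in the case just noted. In that case $\rho\ge2(g+1-b)$, and (\ref{sub}) is at least $g+n+2>2n+2$.
\end{pf}

\head{Jets}
Let $S$ be a smooth variety and let $\phi:\cO_S^{p+n-1}\to\cO_S^p$ be a matrix. At a point $y\in S$, the derivative of $\phi$ defines
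$$\mu_y:\ker\phi(y)^T\otimes\ker\phi(y)\to T_y^*S,\qquad u\otimes v\mapsto\langle u,d\phi\,v\rangle .$$
Put $R=\complex[z]/(z^l)$. Let $J_l(S)$ be the scheme of $R$-points of $S$, with projection $\pi$ to $S$.

For $\gamma\in J_l(S)$ and $1\le i\le l$, take the kernels of $\phi(\gamma)^T$ and $\phi(\gamma)$ modulo $z^i$, and let $U_i$ and $V_i$ be their reductions modulo $z$. These spaces decrease with $i$. Put $k_i=\dim U_i$. The Smith normal form of $\phi(\gamma)$ shows that
\begin{equation}\label{smith}
\dim V_i=k_i+n-1,\qquad\dim_\complex\ker\phi(\gamma)=(n-1)l+\sum_ik_i .
\end{equation}

\begin{lemma}\label{jets}
Let $\Sigma\subset J_l(S)$ be irreducible and locally closed, with all the $k_i$ constant on it. For general $\gamma\in\Sigma$ with base point $y$,
$$\codim\Sigma\ge\codim\pi(\Sigma)+\sum_{i=2}^l\rk\mu_y|_{U_i\otimes V_i}.$$
\end{lemma}

\begin{pf}
The tangent space to $J_l(S)$ at $\gamma$ is the free $R$-module $\gamma^*T_S$. Filter it by powers of $z$, and give $T_\gamma\Sigma$ the induced filtration. For general $\gamma$, the first graded piece of $T_\gamma\Sigma$ has dimension $\dim\pi(\Sigma)$.

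The kernels of $\phi$ modulo $z^i$ have constant dimension along $\Sigma$, so they form a vector bundle. Differentiating $\phi v\equiv0$ in a direction $\xi\in T_\gamma\Sigma$ gives
$$\langle u,d\phi(\xi)v\rangle\equiv0\pmod{z^i}$$
for all $u$ and $v$ in the two kernels modulo $z^i$. If $\xi=z^{i-1}\xi'$, this says that $\mu_y(U_i\otimes V_i)$ annihilates $\xi'(0)$. So the $i$-th graded piece has codimension at least $\rk\mu_y|_{U_i\otimes V_i}$ in $T_yS$. Now sum over $i$.
\end{pf}

\begin{proposition}\label{sing}
Each $G_i$ is a projective variety with canonical singularities, isomorphic to $X$ off codimension two.
\end{proposition}

\begin{pf}
Take a smooth chart $S\to\cB$ on which $R\Gamma(\cE^\dagger)$ is represented by a matrix $\phi$ as above. Then $\ker\phi(y)=H^0(\cE^\dagger)$ and $\ker\phi(y)^T=H^0(\cE)$. The map $\mu_y$ is the Petri map followed by the injection $T^*\cB\to T^*S$. Let
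$$Y\subset S\times\Gr(n,p+n-1)$$
be the scheme of admissible subspaces $V$ with $\phi V=0$. It is open in the zero scheme of a section of a bundle of rank $np$, so every component has dimension at least $\dim S-n$.

Where $h^0(\cE)=1$, the Petri map is injective, so $Y$ is smooth of this dimension. By Lemma~\ref{ranks}(ii), the locus where $h^0(\cE)=k\ge2$ has dimension at most
$$\dim S-(nk+2)+n(k-1)=\dim S-n-2 .$$
So $Y$ is a normal local complete intersection.

By Musta\c t\u a's theorem (\cite{M}, Theorem 0.1 and Proposition 1.4), such a variety has canonical singularities if, for every $l$, the $R$-points based in its singular locus form a set of dimension less than $l\dim Y$. Consider an irreducible family of such $R$-points on which the $k_i$ are constant. After shrinking it, we may assume that its image $\Sigma\subset J_l(S)$ is locally closed.

We have $k_1\ge2$. Each $V_i$ contains an admissible subspace, namely the reduction of $V$ modulo $z$, and in particular $k_i\ge1$. Lemmas~\ref{ranks} and \ref{jets} give
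$$\dim\Sigma\le l\dim S-n\sum k_i-2 .$$
A point of the fiber over $\gamma\in\Sigma$ is a free summand of rank $n$ contained in $\ker\phi(\gamma)$. Choosing a basis and dividing by $GL_n(R)$, we see from (\ref{smith}) that the fiber has dimension at most $n\sum k_i-nl$. So the family has dimension at most $l\dim Y-2$, and $Y$ is canonical.

The stack of stable systems is a gerbe over its moduli space, so the schemes $Y$ are smooth charts for the moduli spaces. In case (b), it follows that $G_i$ is canonical of pure dimension $N-1$, and that $h^0(\cE)\ge2$ only in codimension at least two. In case (c) we obtain the corresponding statements for the total moduli space over $\cD$. They pass to the fiber over a general $D$, by generic smoothness applied to a resolution.

Finally, where $h^0(\cE)=1$, the pair $(\cE,s)$ and the system $(\cE^\dagger,H^0(\cE^\dagger))$ determine each other, also in families. So this part of $G_i$ is an open substack of $\cP_D$. It contains $X^\circ$, because properties (ii) and (iii) of Lemma~\ref{codim2} imply (\ref{stable}) for every $\alpha>0$. (For strictness, note that $1<n/2$ when $n=3$, and that $\deg\cE^\dagger$ is odd when $n$ is even.) By Lemmas~\ref{stack} and \ref{codim2}, the complement of $X^\circ$ has codimension at least two in $G_i$.
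\end{pf}

\noindent Note: The conclusions of Proposition~\ref{sing} are constructible conditions on $(C,D)$, and they are all that the rest of the proof needs from the generality of $D$, apart from its being nonspecial. So case (c) covers a dense open set of pointed curves, as required in Corollary~\ref{sharp}.

\begin{proposition}\label{last}
The class $L_{(d+1)/2}$ is semiample on $G_\ell$. If $n=4$, it is also big.
\end{proposition}

\begin{pf}
Let $\cV$ be the tautological bundle of subspaces $V$, and put $M=\cO_C(2K_C-D)$. On $X^\circ$ we have $c_1(\cV)=-\lambda$ and $c_1(\cE^\dagger|_p)=-\zeta$. By (\ref{classes}), $L_{(d+1)/2}=\lambda-\frac n2\zeta$. The line bundles below have weight zero for the scalars, so they descend to $G_\ell$.

If $n=2$, then $V$ generates $\cE^\dagger$ generically. So the determinants of the maps $\cV\to\cE^\dagger|_p$, for $p\in C$, are sections of $\lambda-\zeta$ with no common zero.

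If $n=3$, then $\wedge^2V\to H^0(M)$ is injective, since a kernel element would be decomposable and would give two sections in a line subbundle. Its maximal minors are sections of $2\lambda-3\zeta$ with no common zero.

If $n=4$, then the determinants $q(p,p')$ of the maps $\cV\to\cE^\dagger|_p\oplus\cE^\dagger|_{p'}$ are sections of $\lambda-2\zeta$. Suppose that they all vanish at $(\cE^\dagger,V)$. For general $p$, the sections vanishing at $p$ form a line in $\proj(V)$, and any two of these lines meet. So they all pass through a point or all lie in a plane. In the first case a nonzero section vanishes identically. In the second, three sections lie in a line subbundle. Both are impossible on $G_\ell$.

It remains to show that for $n=4$ the morphism defined by $q$ is generically finite. The tensor $q$ is the image in $\Sym^2H^0(M)$ of the Pl\"ucker form on $\wedge^2V^*$. (Quadrics of rank six of this kind are used in \cite{BV}.)

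For a general point of $X^\circ$, the space $V$ generates $\cE^\dagger$. Indeed, failure at $p$ means that $h^0(\cE(p))\ge2$, so that a nonzero section of $\cO_C(D+p)$ lifts to $\cE(p)$. Each such section imposes $g-1$ conditions on the extension, and $h^0(D+p)=g-3$. So failure at $p$ has codimension at least three, and failure at some point has codimension at least two. The system is therefore determined by the map $C\to\Gr(2,V^*)\subset\proj(\wedge^2V^*)$.

By Lemma~\ref{codim2}(iii), the kernel of $\wedge^2V\to H^0(M)$ contains no nonzero isotropic vector. So the span of the image of $C$ is nondegenerate for the Pl\"ucker form, and it is identified with $H^0(M)^*/\mathrm{rad}(q)$. By Witt's theorem, $q$ determines the map from $C$ up to the projective orthogonal group. This group contains $PGL(V)$ with index two, so the morphism is at most two-to-one on a dense open set.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{yes}(b),(c)]
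Let $S_i$ be the set of classes in $\Pic(X)_\rational$ whose strict transforms on $G_i$ are $\rational$-Cartier and semiample. It is a convex subcone of the pseudoeffective cone of $X$, which is a strictly convex cone in a plane.

The morphisms from $G_{i-1}$ and $G_i$ to the moduli space for $\alpha_i$ agree on $X^\circ$ and are injective there. Pulling back an ample class, we find that $S_{i-1}\cap S_i\ne\{0\}$. So the rays of $S_0\cup\dots\cup S_\ell$ form an interval. The morphism $G_0\to M_C(2,D)$ and (T3) show that $L_{d/2}\in S_0$, and Proposition~\ref{last} shows that $L_{(d+1)/2}\in S_\ell$. Since $2\le n\le4$, formula (\ref{canon}) places $-K_X$ between these two rays. Hence $-K_{G_i}$ is semiample for some $i$.

If $n=4$, this class is big by Proposition~\ref{last}. If $n<4$, it is a positive combination of the ample class $L_{3/2}$ and the effective class $L_{(d+1)/2}$, so it is again big. Now apply Proposition~\ref{sing} and Lemma~\ref{criterion}.
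\end{pf}

\section{Effective Divisors.}

This section proves Theorem~\ref{no}. Put $L=\cO_C(K_C+D)$. For $c\ge1$, let $R_c\subset\Sym H^0(L)$ be the space of polynomials $F$ on $H^0(L)^*$ such that $\partial_v^{c+1}F=0$ for every $v$ in the cone over $C$. A form of degree $a$ lies in $R_c$ exactly when it has multiplicity at least $a-c$ along $C$. Define
$$\tau(C,D)=\sup\{a/c:\ R_c\mbox{ contains a nonzero form of degree }a\}.$$
Then every pseudoeffective class $aH-bE$ on $X$ satisfies
\begin{equation}\label{pseff}
a\ge b\qquad\mbox{and}\qquad a\le\tau(C,D)\,(a-b).
\end{equation}

\head{A Test Variety}
Fix $n,r\ge1$ and put $m=r+n$. Let $W$ be a vector space of dimension $r+1$, with general linear maps $\rho_1,\dots,\rho_m:W\to\complex^2$. On $\Pi=(\proj^1)^m$ let $\complex^2\to\cO(h_i)$ be the tautological quotients, and put
$$\cF=\bigoplus_i\cO(h_i),\qquad\theta=\sum_ih_i.$$
The $\rho_i$ define a map $\psi:W\otimes\cO_\Pi\to\cF$. Let
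$$T=\{(y,[s])\in\Pi\times\proj(W):\psi_y(s)=0\},$$
and let $\xi$ be the hyperplane class of $\proj(W)$. Then $T$ is the blow-up of $\proj^r$ along $m$ general linear subspaces of codimension two.

Bounding its effective divisors is a problem of Nagata type (compare \cite{DHST}), but a crude estimate is enough for us. For $n=1$, the flop in the following proof is Veneroni's Cremona transformation. Below, $e$ is the base of the natural logarithm.

\begin{lemma}\label{test}
The variety $T$ is smooth and irreducible. Suppose that $\kappa=en^2/r<1$. If a positive multiple of $\theta-\sigma\xi$ is effective on $T$, then $\sigma\le1/(1-\kappa)$.
\end{lemma}

\begin{pf}
Let $Q$ be the universal rank $n$ quotient of $\cF$ on its Grassmann bundle over $\Pi$, and let $T'$ be the zero scheme of $W\otimes\cO\to Q$. Both $T$ and $T'$ are zero schemes of general sections of globally generated bundles, so they are smooth of pure dimension $r$. The part of $T$ on which $j$ of the $\rho_i(s)$ vanish has dimension at most $r-j$, so $T$ is irreducible.

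As $\psi$ is general, the locus where $\dim\ker\psi_y=k$ is empty or has codimension $k(k+n-1)$ in $\Pi$. Its preimages in $T$ and $T'$ have codimensions $(k-1)(k+n-1)$ and $k(k-1)$. Both map isomorphically to the locus where $k=1$. So $T$ and $T'$ are isomorphic off codimension two. On the common open set, the exact sequence
$$0\to\cO(-\xi)\to W\otimes\cO\to\cF\to Q\to0$$
shows that $\eta=c_1(Q)$ equals $\theta-\xi$. Both $\theta$ and $\eta$ are nef on $T'$.

Write $s_\nu$ for the Schur polynomial in the Chern roots, and $f^\nu$ for the number of standard tableaux of shape $\nu$. For a partition $\nu$ with at most $n$ parts, the Gysin formula (\cite{FP}, Chapter IV) says that the push-forward to $\Pi$ of $s_{\nu+(m-n)^n}(Q)$ is $s_\nu(\cF)$. Since $h_i^2=0$, we have $s_\nu(\cF)=f^\nu c_{|\nu|}(\cF)$. The class of $T'$ is $c_n(Q)^{m-n+1}$, and $\eta^r=\sum_{|\nu|=r}f^\nu s_\nu(Q)$. Therefore, on $T'$,
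$$\theta^r=r!\binom mn,\qquad\eta^r=\sum_{|\nu|=r}f^\nu f^{\nu+1^n},$$
where $\nu$ has at most $n$ parts.

Decomposing $(\complex^n)^{\otimes j}$ shows that $\sum_{|\nu|=j}f^\nu\le n^j$ for such partitions. So $0<\eta^r\le n^{2r+n}$. Since $m\ge n^2$, we also have $\binom mn\ge n^n$. Hence $\eta^r/\theta^r\le n^{2r}/r!\le\kappa^r$. The Khovanskii--Teissier inequality (\cite{Laz}, Theorem 1.6.1) now gives
$$\theta\cdot\eta^{r-1}\ge(\theta^r)^{1/r}(\eta^r)^{(r-1)/r}\ge\eta^r/\kappa>0 .$$
If $\theta-\sigma\xi=\sigma\eta-(\sigma-1)\theta$ is effective and $\sigma>0$, then intersecting with $\eta^{r-1}$ gives $\sigma-1\le\sigma\kappa$.
\end{pf}

Next we cover $X$ by these test varieties, using elementary modifications. The role of the Petri map in putting points in general position is similar to the interpolation problem of \cite{La}.

\begin{proposition}\label{petribound}
Let $C$ be a Petri curve and let $D$ be general of degree $d=2g-1-n$, where $n\ge1$. Suppose that $q$ is a positive integer with
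$$q(q+n-1)\le g\qquad\mbox{and}\qquad\kappa=\frac{en^2}{2q-1}<1 .$$
Then
$$\tau(C,D)\le\frac{d+1}2+\frac{\kappa}{2(1-\kappa)}.$$
In particular, $\tau(C,D)\le(d+1)/2+O(g^{-1/2})$ for fixed $n$.
\end{proposition}

\begin{pf}
Put $r=2q-1$ and $m=r+n$. Consider distinct points $p_1,\dots,p_m$ with sum $P$, and a rank two bundle $\cE_0$ of degree $d+m$ with $H^1(\cE_0)=0$. Then $W=H^0(\cE_0)$ has dimension $r+1$. After choosing frames at the $p_i$, evaluation gives maps $\rho_i:W\to\complex^2$.

\medskip

{\it Step 1: The $\rho_i$ can be made general.} Choose a line bundle $A$ with $h^0(A)=q$ and $h^1(A)=q+n-1$, so that $\deg A=g-n$. Let $P=P'+P''$, with $P'$ and $P''$ general effective divisors of degrees $q+n-1$ and $q$. Put $A_0=A(P')$. Then $A_0$ is nonspecial, $H^0(A_0(-P))=0$, and
$$H^0(A_0)=H^0(A),\qquad H^0(K_C\otimes A_0^{-1}(P))=H^0(K_C\otimes A^{-1}).$$
So the multiplication map
$$H^0(A_0)\otimes H^0(K_C\otimes A_0^{-1}(P))\to H^0(K_C(P))$$
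is the Petri map of $A$, and it is injective.

Take $\cE_0=A_0\oplus A_0$, which has degree $d+m$. By Serre duality, the cup product
$$H^1(\End\cE_0(-P))\to\Hom\big(W,H^1(\cE_0(-P))\big)=\Hom(W,\complex^{2m}/W)$$
is surjective. This is the differential of the map that sends a bundle framed at $P$ to the point $W\in\Gr(r+1,2m)$. So that map is dominant. Call $(\cE_0,P)$ {\it good} if $H^1(\cE_0)=0$ and the $\rho_i$ are general enough for Lemma~\ref{test}. We have shown that this is a nonempty open condition.

\medskip

{\it Step 2: A family of pairs.} For good $(\cE_0,P)$, define a bundle on $C\times T$ by
$$0\to\cE\to\cE_0\boxtimes\cO(\xi)\to\bigoplus_i\cO(\xi+h_i)|_{\{p_i\}\times T}\to0 .$$
By the definition of $T$, the tautological section of $\cE_0\boxtimes\cO(\xi)$ lies in $\cE$. This gives a morphism $T\to\cP_D$, where $\cO_C(D)=\det\cE_0(-P)$. On $T$ we have
$$\zeta=2\xi,\qquad\lambda=-(r+1)\xi+\sum_i(\xi+h_i)=\theta+(n-1)\xi .$$
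By (\ref{classes}), the class $L_t$ pulls back to $\theta-(2t-d)\xi$.

\medskip

{\it Step 3: These families cover.} The stack of pairs $(\cE,s)$ together with a modification $\cE\subset\cE_0$ of length one at each of $m$ distinct points is smooth over $\cP$. The condition that $(\cE_0,P)$ be good defines a nonempty open substack, whose image in $\cP$ is therefore nonempty and open. So for general $D$, the images of the varieties $T$ contain a dense open substack of $\cP_D$.

Now let $F$ be a nonzero section of a multiple of $L_t$ on $X$. By Lemma~\ref{stack}, it extends to $\cP_D$. It is nonzero on one of the varieties $T$, so Lemma~\ref{test} gives $2t-d\le1/(1-\kappa)$.
\end{pf}

\head{Degenerations}
The definitions of $R_c$ and $\tau$ make sense for a stable $d$-pointed curve with $d\ge1$, taking $L=\omega_C(D)$. The degree $a$ part of $R_c$ is the kernel of
$$\Sym^aH^0(L)\to H^0(L^{c+1})\otimes\Sym^{a-c-1}H^0(L).$$
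All positive powers of $L$ have vanishing $H^1$, so this is a map of vector bundles over the moduli stack of stable pointed curves. Hence $\tau$ takes its minimum value $\tau(g,d)$ at every very general pointed curve.

\begin{lemma}\label{degenerate}
For $d,d_1,d_2\ge3$ and $g,g_1,g_2\ge2$:

{\rm (i)} $\tau(g+1,d)\le\tau(g,d+1)$.

{\rm (ii)} $\tau(g_1+g_2,d_1+d_2-2)\le\tau(g_1,d_1)+\tau(g_2,d_2)$.
\end{lemma}

\begin{pf}
(i) Take a very general $(d+1)$-pointed curve $C'$ of genus $g$. Join two of its marked points by a $\proj^1$ that carries one new marked point. On the resulting $d$-pointed curve, $L$ has degree one on the $\proj^1$, and restriction to $C'$ is an isomorphism on $H^0(L)$. So its space $R_c$ is contained in that of $C'$.

(ii) Glue two very general pointed curves $C'$ and $C''$ at a marked point of each. Then $H^0(L)\subset H^0(L|_{C'})\oplus H^0(L|_{C''})$. The equations coming from $C'$ and $C''$ involve separate sets of variables, so $R_c\subset R_c(C')\otimes R_c(C'')$.
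\end{pf}

\begin{theorem}\label{cone}
There are constants $\epsilon>0$ and $N_*$ such that
$$\tau(g,d)\le\frac N3-\epsilon n$$
whenever $n=2g-1-d\ge5$, $d\ge5$ and $N=d+g-1\ge N_*$.
\end{theorem}

\begin{pf}
Use $(N,n)$ in place of $(g,d)$, noting that $N+n=3g-2$. Put $\delta(N,n)=N/3-\tau(g,d)$. Lemma~\ref{degenerate} becomes
\begin{align}
\delta(N,n+3)&\ge\delta(N,n),\label{mono}\\
\delta(N'+N''-1,n'+n''+3)&\ge\delta(N',n')+\delta(N'',n'')-\tfrac13 .\label{add}
\end{align}
By Proposition~\ref{petribound} and (\ref{canon}), there is an $N_0\ge20$ such that
$$\delta(N,n)\ge\frac{n-4}6-\frac1{12}\qquad\mbox{for }5\le n\le9\mbox{ and }N\ge N_0 .$$
Fix $N_1\ge N_0$ with $N_1\equiv1\pmod3$. Then $\delta(N_1,9)\ge3/4$. By (\ref{add}), attaching a curve with invariants $(N_1,9)$ increases $N$ by $N_1-1$, increases $n$ by $12$, and increases $\delta$ by at least $1/3$.

Now let $N\ge2N_0$ and $n\ge5$, and put $k=[n/(4N_1)]$. Since $n<2N$, we have $N'=N-k(N_1-1)\ge N_0$. Also $n-12k\ge5$. Choose $n'\in\{5,6,7\}$ congruent to $n$ modulo $3$, so that $n'+12k\le n$. Starting from $(N',n')$, attach $k$ curves and then apply (\ref{mono}) repeatedly. This gives
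$$\delta(N,n)\ge\frac1{12}+\frac k3\ge\frac{k+1}{12}\ge\frac n{48N_1}.$$
\end{pf}

\begin{pf}[Proof of Theorem~\ref{no}]
The hypothesis $d\le2g-6$ says that $n\ge5$. Take $g_0=N_*$. Part (a) follows from Theorem~\ref{cone} and (\ref{pseff}), since $-K_X=NH-(N-3)E$.

For (b), assume that $d\ge\max(7,2g_0)$, so that $w\ge3$ and $g\ge g_0$. Let $\Delta\equiv aH-bE$ be a common boundary, and put $c=a-b$. Applying (\ref{flip}) to $K_X+\Delta$ and the last flip gives
\begin{equation}\label{ineq1}
a-wc>N-3w .
\end{equation}
The image of $\Delta$ in $\proj^{N-1}$ has multiplicity at least $b$ along $C$. So it has multiplicity at least $2b-a=a-2c$ along every secant line. The secant variety has codimension $N-4$ and $\Delta$ is log canonical, so $a-2c\le N-4$. Subtracting (\ref{ineq1}), we get
\begin{equation}\label{ineq2}
(w-2)c<3w-4 .
\end{equation}

Note that $0<N-3w\le(n+5)/2\le n$. Write $\tau(g,d)=N/3-\delta$. By (\ref{pseff}) and (\ref{ineq1}), we have $c\ge0$ and
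$$N-3w<\Big(\frac{N-3w}3-\delta\Big)c ,$$
so both factors on the right are positive. Multiplying by $w-2$ and using (\ref{ineq2}), we obtain
$$\delta\,(3w-4)<\tfrac23(N-3w)\le\tfrac23n .$$
But $\delta\ge\epsilon n$ by Theorem~\ref{cone}. So $3w-4<2/(3\epsilon)$, which bounds $d$ by an absolute constant.
\end{pf}

\head{Final Remark}
Determinants of the kind used in \cite{B2} give lower bounds for $\tau$. Suppose that $L=A\otimes B$ with $h^0(A),h^0(B)\ge t$. Multiplication gives a $t\times t$ matrix of linear forms that has rank at most one along $C$. Each nonzero vector lies in its kernel on a linear subspace of codimension $t$, so the determinant is not identically zero. Hence $\tau(C,D)\ge t$.

If $n$ is even, take $B=\cO_C(D+Z)$ with $Z$ effective of degree $n/2$. This gives $\tau\ge(d+1)/2$, so the main term in Proposition~\ref{petribound} is exact. If $C$ is hyperelliptic, take $A=(t-1)g^1_2$ with $t=[(N+2)/3]$. This gives $\tau\ge N/3$, so $-K_X$ is pseudoeffective for every $d$. Thus Theorem~\ref{no}(a) does require a generality hypothesis on the curve.

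\end{document}
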